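\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On generic dynamics on carrying simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a competitive Lotka--Volterra system with five species such that every $C^1$-close Kolmogorov system $\dot x_i=x_if_i(x)$ has infinitely many hyperbolic attracting periodic orbits. Thus Palis's conjecture that systems with finitely many attractors are dense fails within the Kolmogorov, Lotka--Volterra and replicator classes. We also give an open set of four-species systems none of which is structurally stable. This disproves E.~C. Zeeman's conjecture that stable replicator equations are dense. Both proofs rest on the splitting of Lyapunov exponents on the boundary of the carrying simplex into internal and external ones.
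\end{abstract}
\maketitle

\section{Introduction}

We study Kolmogorov systems
\begin{equation*}
\dot x_i=x_if_i(x),\qquad 1\le i\le n, \tag{K}
\end{equation*}
on $\R^n_+=[0,\infty)^n$, where $f$ is $C^1$. The \emph{support} $\supp x=\{i:x_i>0\}$ is constant along solutions. We write $|x|=x_1+\dots+x_n$ and $\Delta=\{x\in\R^n_+:|x|=1\}$. The standard basis is $e_1,\dots,e_n$.

We always assume that
\[
\partial f_i/\partial x_j<0\ \text{ for all } i,j,\qquad f_i(0)>0,\qquad f_i(x)<0\ \text{ if } x_i\ge2 .
\]
Every orbit then enters the cube $[0,2]^n$. Neighborhoods of a system refer to the $C^1$ distance between the maps $f$ on this cube. The following theorem is due to Hirsch \cite{Hi}.

\begin{proposition}\label{hirsch}
There is a compact invariant set $\Sigma$ that attracts every nonzero orbit and is mapped homeomorphically onto $\Delta$ by $x\mapsto x/|x|$.
\end{proposition}

The set $\Sigma$ is the \emph{carrying simplex}. Its faces correspond to those of $\Delta$, and its vertices are rest points $E_1,\dots,E_n$ on the axes. We ask whether the flow on $\Sigma$ can always be made simple by a small change of $f$. The question has two classical forms.

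The first concerns attractors. Palis \cite{P2} conjectured that systems with finitely many attractors are dense. Infinitely many sinks occur on residual subsets of certain open sets (Newhouse \cite{Ne}) and along generic families in certain open sets of families (Berger \cite{Be}), but neither fact contradicts denseness. For population models the natural perturbations are those that keep the form (K). Hening, Nguyen and Schreiber \cite{HNS} proved a version of the conjecture for stochastic models of three species. For three competing Lotka--Volterra species, Xiao and Li \cite{XL} showed that there are finitely many limit cycles when there is no heteroclinic polycycle. Examples with nine limit cycles were found recently \cite{LTY,WSD}.

The work closest to ours is Chawanya's \cite{C1,C2}. Using numerical integration and an approximate return map, he found infinitely many attractors in a replicator equation with five strategies, and argued that they are robust. They lie near a network in which a rest point is connected to a whole heteroclinic cycle; see also Ashwin and Field \cite{AF}. The mechanism behind our Theorem A is Chawanya's. As far as we know, no proof of the phenomenon has been given. We construct a network whose connections can all be verified by hand, control the errors under arbitrary small $C^1$ perturbations, and compute the Floquet multipliers.

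The second form concerns structural stability. E.~C. Zeeman \cite{Ze} called a matrix \emph{stable} if all nearby matrices have topologically equivalent replicator flows. He conjectured that stable matrices are dense and form finitely many classes in each dimension. The flows with three strategies have been classified \cite{Ze,Bo}. Numerical evidence of chaos (see \cite{Va}) makes the conjecture doubtful for more strategies, but we know of no disproof. Theorem B gives one for four strategies. It uses a modulus in the spirit of Palis \cite{P1}. Unlike the moduli of Takens \cite{Ta} for heteroclinic attractors, this one is preserved by equivalences that do not preserve time.

Our terminology for exponents comes from Mierczy\'nski \cite{Mi}. He sorts the Lyapunov exponents on a face of $\Sigma$ into internal ones and external ones, the latter being the growth rates of the absent species. When the external exponents are nonnegative, he obtains smoothness of $\Sigma$ up to its boundary. We use a similar splitting at rest points, where they have both signs. The internal exponents damp every perturbation of the species present. What remains of the flow, and of its derivative, is determined by the external exponents alone. The resulting piecewise linear description of orbits is familiar from the study of heteroclinic cycles \cite{Ho,ADP}. We prove the form of it that we need.

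\section{Statement of main results}

Let $M$ be an $n\times n$ matrix with zero diagonal and entries less than $R=200$. Put
\[
f^M_i(x)=R(1-|x|)+(Mx)_i .
\]
This is a competitive Lotka--Volterra system satisfying our assumptions. Along its solutions
\begin{equation}\label{ratio}
\frac{d}{dt}\log\frac{x_i}{x_j}=(Mx)_i-(Mx)_j .
\end{equation}
Up to a change of time, $x\mapsto z=x/|x|$ therefore carries the flow on $\Sigma$ to the \emph{replicator equation}
\[
\dot z_i=z_i\bigl((Mz)_i-z\cdot Mz\bigr).
\]
Adding a constant to a column of $M$ does not alter this equation, so requiring a zero diagonal is no restriction.

Let $p\ne0$ be a rest point of (K) with support $P$. The real parts of the eigenvalues of the $P\times P$ block of the linearization at $p$ are its \emph{internal exponents}. The remaining eigenvalues $f_j(p)$, $j\notin P$, are its \emph{external exponents}. We write $\lambda(p)=f(p)$; this vector vanishes on $P$. We call $p$ a \emph{node} if its internal exponents are negative and its external exponents are nonzero. A node persists under perturbation, and we keep the same name for it. For $f^M$ we have $E_j=e_j$, and $\lambda(E_j)$ is the $j$th column of $M$.

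Our two examples are
\[
M_A=\begin{pmatrix}
0&-2&1&4&-5\\
1&0&-2&1&-1\\
-2&1&0&1&-3\\
-18&1&-18&0&2\\
-28&-1&103&-1&0
\end{pmatrix},\qquad
M_B=\begin{pmatrix}
0&-2&1&4\\
1&0&-2&-1\\
-2&1&0&-1\\
-1&4&1&0
\end{pmatrix}.
\]
Write $\lambda_{ij}=f_i(E_j)$. For $f$ near $f^{M_A}$ or $f^{M_B}$ put
\[
a(f)=\frac{|\lambda_{31}\lambda_{12}\lambda_{23}|}{\lambda_{21}\lambda_{32}\lambda_{13}} .
\]
This number equals $8$ for both examples.

\begin{TA}
There is a neighborhood $\mathcal U$ of $f^{M_A}$ such that every $f\in\mathcal U$ has infinitely many hyperbolic attracting periodic orbits in the open orthant. More precisely, for each large integer $N$ there is such an orbit whose period lies between two positive constant multiples of $a(f)^N$.
\end{TA}

The set $\mathcal U$ contains all Lotka--Volterra systems with coefficients close to those of $f^{M_A}$. By \eqref{ratio}, the conclusion also holds for the replicator equations of all matrices close to $M_A$. In none of these three classes are the systems with finitely many attractors dense.

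Two systems are \emph{equivalent} if some homeomorphism between their carrying simplices takes faces onto faces and oriented orbits onto oriented orbits. For $f$ near $f^{M_B}$ put
\[
b(f)=\frac{\lambda_{21}\lambda_{42}\lambda_{14}}{|\lambda_{41}\lambda_{12}\lambda_{24}|},\qquad
\kappa(f)=\frac{\log a(f)}{\log b(f)} .
\]
Note that $b(f^{M_B})=8$.

\begin{TB}
There is a neighborhood $\mathcal V$ of $f^{M_B}$ such that $\kappa(f)=\kappa(g)$ whenever $f,g\in\mathcal V$ are equivalent.
\end{TB}

Subtracting a small positive multiple of $x_1$ from $f_3$ changes $\lambda_{31}$ and no other $\lambda_{ij}$, so it changes $\kappa$. This perturbation preserves the Lotka--Volterra class and the class of systems $f^M$. Hence no system in $\mathcal V$ is structurally stable, even within these classes. In particular, a whole neighborhood of $M_B$ contains no matrix that is stable in Zeeman's sense.

\section{Proof of Theorem A}

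The first two lemmas concern any system $f^0$ and any finite collection of its nodes. Constants $c,C>0$ and the symbols $O(\cdot)$ are uniform for $f$ in a neighborhood of $f^0$.

The \emph{depth} of species $i$ is $y_i=-\log x_i\in(-\infty,\infty]$. Formulas for $y$ refer to its finite coordinates. We have $\dot y=-f(x)$. In logarithmic coordinates the variational equation is
\begin{equation}\label{var}
\dot w=J(x(t))w,\qquad J_{ij}(x)=x_j\frac{\partial f_i}{\partial x_j}(x).
\end{equation}

Let $p^0$ be a node of $f^0$ with support $P$, and let $B$ be the $P\times P$ block of the linearization there. Choose $\gamma>0$ and an inner product on $\R^P$ such that $\langle Bv,v\rangle_*\le-2\gamma\|v\|_*^2$ and all external exponents exceed $2\gamma$ in modulus. Define the \emph{block}
\[
U_p=\{x\in\R^n_+:\ \|x_P-p^0_P\|_*\le K\delta,\ \ x_j\le\delta\text{ for }j\notin P\}.
\]
Take $K$ large, then $\delta$ small, then $f$ close to $f^0$. The vector field then points strictly inward where $\|x_P-p^0_P\|_*=K\delta$. Also $|f_j|\ge\gamma$ on $U_p$ for $j\notin P$. So an orbit can leave $U_p$ only at a point where $x_k=\delta$ for some $k$ with $\lambda_k(p)>0$. We call such a point a \emph{$(p,k)$-exit}.

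\begin{lemma}\label{block}
Suppose that $x(t)\in U_p$ for $0\le t\le T$, and let $w$ solve \eqref{var}. Then
\begin{enumerate}
\item[(a)] $y(t)=y(0)-t\lambda(p)+O(1)$;
\item[(b)] $\|w(t)\|\le C\|w(0)\|$;
\item[(c)] $\|x(T/2)-p\|\le Ce^{-cT}$ and $\|w_P(T/2)\|\le Ce^{-cT}\|w(0)\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=\sum_{j\notin P}x_j$. Each summand is at most $\delta$ and grows or decays at rate at least $\gamma$. Hence
\[
u(t)\le C\bigl(e^{-\gamma t}+e^{-\gamma(T-t)}\bigr).
\]
Let $d=\|x_P-p_P\|_*$ and $d_1=\|\diag(p^0_P)w_P\|_*$. Let $d_2$ be the norm of the part of $w$ outside $P$. The columns of $J$ with index outside $P$ are $O(u)$. On $U_p$, both the $P\times P$ block of the linearization and the matrix $\diag(p^0_P)J_{PP}\diag(p^0_P)^{-1}$ are close to $B$. Therefore, almost everywhere,
\begin{equation}\label{ineq}
\dot d\le-\gamma d+Cu,\qquad
\dot d_1\le-\gamma d_1+Cud_2,\qquad
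\dot d_2\le Cd_1+Cud_2 .
\end{equation}
The first inequality gives $\int_0^T\|x-p\|\,dt=O(1)$. Since $f$ is Lipschitz, (a) follows. The logarithmic derivative of $d_2+C\gamma^{-1}d_1$ is at most a constant times $u$, which gives (b). Variation of constants in the first two inequalities now gives (c).
\end{proof}

We write $p\xrightarrow{k}p'$ if $\lambda_k(p)>0$ and, for $f^0$, every solution with support $\supp p\cup\{k\}$ converges to the node $p'$. A $(p,k)$-exit is \emph{deep} if $y_j\ge Y$ for all $j\notin\supp p\cup\{k\}$. The large constant $Y$ is fixed in the next lemma. The other depths at a $(p,k)$-exit are $O(1)$.

\begin{lemma}\label{step}
There are $T_0$ and $Y$ with the following properties. Let $p\xrightarrow{k}p'$, and let $x$ be a deep $(p,k)$-exit with depth $y$. At time $T_0$ the orbit of $x$ is in the interior of $U_{p'}$ relative to $\R^n_+$. Suppose that $\lambda_l(p')>0$ and $x_l>0$, and put
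\begin{equation}\label{rule}
t=\frac{y_l}{\lambda_l(p')},\qquad y'=y-t\lambda(p').
\end{equation}
\begin{enumerate}
\item[(a)] If the orbit then leaves $U_{p'}$ at a $(p',l)$-exit, it does so at time $t+O(1)$ and with depth $y'+O(1)$.
\item[(b)] This happens whenever $y'_j\ge2Y$ for all $j\notin\supp p'\cup\{l\}$. In that case the new exit is deep and depends continuously on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(p,k)$-exits with support $\supp p\cup\{k\}$ form a compact set. Under $f^0$ this set is attracted to $p'$, which is a sink for the subsystem with these species. So a common time $T_0$ takes it into the interior of $U_{p'}$. By continuity the same holds for all deep exits if $Y$ is large and $f$ is close to $f^0$. The depths change by $O(1)$ during this time, with a bound independent of $Y$. Now (a) follows from Lemma~\ref{block}(a).

For (b), note that $x_l$ grows in $U_{p'}$. So the orbit leaves, and does so no later than $t+O(1)$. Until then, any other species $j$ with $\lambda_j(p')>0$ has depth at least $y'_j-O(1)$. For large $Y$ it cannot reach the level $\delta$. Thus the exit is a $(p',l)$-exit, and it is deep by (a). Continuity follows from $\dot x_l>0$.
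\end{proof}

The vector $y'$ in \eqref{rule} does not change if $\lambda(p')$ is multiplied by a positive number. For the rest of this section, $f^0=f^{M_A}$.

\begin{lemma}\label{network}
The points $E_1,\dots,E_5$ are nodes. There are further nodes $r$ and $q$, proportional to $(0,1,0,1,0)$ and $(1,58,0,39,0)$. The vectors $\lambda(r)$ and $\lambda(q)$ are positive multiples of $(1,0,1,0,-3)$ and $(0,0,1,0,-3)$. Moreover,
\[
E_1\xrightarrow{2}E_2\xrightarrow{3}E_3\xrightarrow{1}E_1,\qquad
E_3\xrightarrow{5}E_5\xrightarrow{4}E_4\xrightarrow{2}r\xrightarrow{1}q .
\]
\end{lemma}

\begin{proof}
We have
\begin{align*}
M_A(0,1,0,1,0)^T&=(2,1,2,1,-2)^T,\\
M_A(1,58,0,39,0)^T&=(40,40,95,40,-125)^T .
\end{align*}
This gives the rest points and their external exponents.

The quantity $|x|$ obeys a logistic equation whose coefficient depends on $x/|x|$. It converges whenever $x/|x|$ does, and it contributes the internal exponent $-R$. It therefore suffices to study ratios.

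If $M_{kj}>0>M_{jk}$, then \eqref{ratio} gives $E_j\xrightarrow{k}E_k$. For support $\{2,4\}$ we have $\frac{d}{dt}\log(x_4/x_2)=x_2-x_4$, so $r$ is a node and $E_4\xright arrow{2}r$. For support $\{1,2,4\}$ put $\xi_i=x_i/x_2$ and divide the vector field by $x_2$. We obtain
\[
\xi_1'=\xi_1(-2-\xi_1+3\xi_4),\qquad \xi_4'=\xi_4(1-19\xi_1-\xi_4).
\]
At the rest point $\xi^*=(1/58,39/58)$ the linearization has negative trace and positive determinant. The proper function
\[
19(\xi_1-\xi_1^*\log\xi_1)+3(\xi_4-\xi_4^*\log\xi_4)
\]
has derivative $-19(\xi_1-\xi_1^*)^2-3(\xi_4-\xi_4^*)^2$. Hence $q$ is a node and $r\xrightarrow{1}q$.
\end{proof}

Consider one \emph{turn} through $E_3,E_1,E_2$, from one $(E_2,3)$-exit to the next. Put $v=(7,0,0,50,-43)$. For $f^0$, three applications of \eqref{rule} take $\sigma v+Le_5$ successively to
\begin{equation}\label{turn}
\begin{aligned}
&(0,\ 14\sigma,\ 0,\ 176\sigma,\ L-764\sigma),\\
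&(0,\ 0,\ 28\sigma,\ 428\sigma,\ L-372\sigma),\\
&(56\sigma,\ 0,\ 0,\ 400\sigma,\ L-344\sigma)=8\sigma v+Le_5 .
\end{aligned}
\end{equation}
For general $f$, the same three steps act on $\{y_2=y_3=0\}$ by a linear map
\begin{equation}\label{lin}
y\mapsto y+\frac{a(f)-1}{7}\,y_1\,v(f).
\end{equation}
Here $v(f)$ is continuous in $f$, has first coordinate $7$, and satisfies $v(f^0)=v$. This map fixes $e_4$ and $e_5$ and multiplies $v(f)$ by $a(f)$.

Let $\Gamma$ be the branch with $x_3>0$ of the one-dimensional unstable manifold of $q$ for $f^0$. Its support is $\{1,2,3,4\}$.

\begin{lemma}\label{connection}
From some time on, $\Gamma$ makes infinitely many consecutive turns, with deep exits. At its $(E_2,3)$-exits, $y_1\to\infty$ and $y_4/y_1\to50/7$.
\end{lemma}

\begin{proof}
Put $X=x_1+x_2+x_3$, $z_i=x_i/X$ for $i\le3$, and $\xi=x_4/X$. Also put
\[
G=27z_1z_2z_3,\qquad H=z_1z_2+z_2z_3+z_3z_1 .
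\]
Let a prime denote $X^{-1}d/dt$. From \eqref{ratio},
\begin{align}
(\log G)'&=-(1-3H)+(3-9z_1)\xi,\label{G}\\
(\log\xi)'&=z_2+H-18(z_1+z_3)-(1+3z_1)\xi\le1-18(z_1+z_3)-\xi,\label{xi}\\
\bigl(\log(x_4/x_3)\bigr)'&=-16z_1-18z_3-\xi .\label{rho}
\end{align}
In \eqref{xi} we used $H\le z_1+z_3$. At $q$ we have $\xi=39/59$, so \eqref{xi} gives $\xi<1$ along $\Gamma$. Hence $X$ is bounded above and away from zero, and the two time scales are comparable. Integrals below are taken in the new time.

By \eqref{rho}, $(x_4/x_3)'\le-18\xi$. Thus $\xi$ is integrable in forward time. Its derivative is bounded, so $\xi\to0$.

As $t\to-\infty$ we have $G\to0$. Consider a maximal time interval on which $G\ge3/16$. Since $G\le\frac{27}{4}(z_1+z_3)^2$, on this interval $z_1+z_3\ge1/6$. Hence $\xi'\le-2\xi$ there, and the integral of $\xi$ over the interval is at most $1/2$. As $H\le1/3$, equation \eqref{G} yields
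\[
G\le\tfrac{3}{16}e^{3/2}<0.85
\]
along all of $\Gamma$. Now $H=1/3$ only where $G=1$, so $1-3H$ is bounded below by a positive constant. By \eqref{G} and the integrability of $\xi$, we conclude that $G\to0$ as $t\to\infty$.

The $\omega$-limit set of $\Gamma$ therefore lies in $\{x_4=x_5=0,\ x_1x_2x_3=0\}$, and so contains one of $E_1,E_2,E_3$. Thus $\Gamma$ enters their blocks at arbitrarily late times. Since $x_4\to0$, it can leave each of them at late times only towards the next vertex of the cycle. Since also $G\to0$, these exits are deep and $y_1\to\infty$ at the $(E_2,3)$-exits. By Lemma~\ref{step}(a) and \eqref{lin}, each turn replaces $(y_1,y_4)$ by
\[
(8y_1,\ y_4+50y_1)+O(1).
\]
This gives the limit of $y_4/y_1$.
\end{proof}

\begin{proposition}\label{exist}
For $f$ in a neighborhood of $f^0$ and all large $N$, there is a periodic orbit in the open orthant that leaves $U_q$, makes $N+O(1)$ turns, and returns through the blocks of $E_3,E_5,E_4,r,q$. Put $\sigma=a(f)^N\sigma_0$, where $\sigma_0$ is a suitable constant. Then:
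\begin{enumerate}
\item[(i)] the period lies between $c\sigma$ and $C\sigma$;
\item[(ii)] each of the last five passages lasts at least $c\sigma$ and ends at an exit where every species that must be deep has depth at least $c\sigma$;
\item[(iii)] $y_5\ge c\sigma$ from the exit from $U_q$ until the last passage at $E_3$ begins.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\eps>0$. Constants in $O(\cdot)$ below do not depend on $\eps$, while those in $O_*(\cdot)$ may. Let $\zeta$ be the point where $\Gamma$ first leaves $U_q$. By Lemma~\ref{connection}, $\Gamma$ later passes through a deep $(E_2,3)$-exit at which
\[
y_1=7\sigma_0,\qquad |y_4-50\sigma_0|\le\eps\sigma_0,\qquad \sigma_0\ge\max(1/\eps,2Y).
\]
Put $P=\{1,2,4\}$. Choose a small closed ball $W\subset\R^P$ about $\zeta_P$ and a small neighborhood of $f^0$. By continuity, any $(q,3)$-exit with $x_P\in W$ and with $L=y_5$ large reaches, in time $O_*(1)$, an $(E_2,3)$-exit of depth
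\begin{equation}\label{start}
y^0=\sigma_0v(f)+(L+O_*(1))e_5+O(\eps\sigma_0).
\end{equation}
We also require that $a(f)\ge7$ and that all external exponents be within $\eps$ of those of $f^0$.

After shrinking the neighborhood once more, every sufficiently long passage through $U_q$ ends with $x_P\in W$. Otherwise, passing to a limit, we would obtain a solution for $f^0$ that stays in $U_q$ for $t\le0$ and has $x_3(0)=\delta$, but has $x(0)\ne\zeta$. Such a solution has $x_5=0$. It tends to $q$ as $t\to-\infty$ by \eqref{ineq}. So it lies on $\Gamma$, and $x(0)=\zeta$, a contradiction.

Put $\sigma_m=a(f)^m\sigma_0$ and $\sigma=\sigma_N$. Let $\mathcal B_N$ be the set of $(q,3)$-exits with
\[
x_P\in W,\qquad 249\sigma\le L\le455\sigma .
\]
It is homeomorphic to a closed ball. We claim that for large $N$ the orbit of each point of $\mathcal B_N$ makes $N$ turns after reaching \eqref{start}, and that after $m\le N$ of them its depth is
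\begin{equation}\label{spiral}
y^m=\sigma_mv+(L+O_*(1))e_5+O(\eps\sigma_m).
\end{equation}

Suppose that $m$ turns have been made. Each acts as the map \eqref{lin} with an error $O(1)$, and the $j$th power of that map has norm $O(a(f)^j)$. The accumulated error is therefore $O(a(f)^m)$, which is $O(\eps\sigma_m)$. Together with \eqref{start}, this proves \eqref{spiral}. If $m<N$, the depths predicted for the next turn are those of \eqref{turn}, with $\sigma_m$ in place of $\sigma$, up to the errors in \eqref{spiral}. The nonzero entries among their first four coordinates exceed $\sigma_m$. Their fifth coordinates exceed $100\sigma$, because
\[
249\sigma-764\sigma_m\ge(249-764/7)\sigma>139\sigma .
\]
So Lemma~\ref{step}(b) applies three times, and the next turn is made. This proves the claim and (iii).

Write $L=43\sigma+103s$, so that $2\sigma\le s\le4\sigma$. Starting from $\sigma v+Le_5$, rule \eqref{rule} for $f^0$ gives the following depths.
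\begin{equation}\label{table}
\begin{array}{c|ccccc}
\text{exit}&y_1&y_2&y_3&y_4&y_5\\ \hline
(E_2,3)&7\sigma&0&0&50\sigma&103s\\
(E_3,5)&7\sigma-s&2s&0&50\sigma+18s&0\\
(E_5,4)&132\sigma+44s&25\sigma+11s&75\sigma+27s&0&0\\
(E_4,2)&32\sigma&0&50\sigma+16s&0&25\sigma+11s\\
(r,1)&0&0&18\sigma+16s&0&121\sigma+11s\\
(q,3)&0&0&0&0&175\sigma+59s
\end{array}
\end{equation}
In each row, every species that must be deep has an entry of at least $3\sigma$. For small $\eps$ and large $N$, Lemma~\ref{step} shows that the true orbit follows this table with errors $O(\eps\sigma)$. This gives (ii).

The final depth $175\sigma+59s$ lies in $[293\sigma,411\sigma]$. The last passage is long, so it ends with $x_P\in W$. We have obtained a continuous return map of $\mathcal B_N$ into itself. By Brouwer's theorem it has a fixed point.

The return time is $O(\sigma_0+\dots+\sigma_N)+O_*(1)=O(\sigma)$. The least period is at least the duration of the passage through $U_q$. This gives (i).
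\end{proof}

It remains to prove that these orbits attract.

\begin{proposition}
There is a continuous function $\alpha$ near $f^0$, with $\alpha(f^0)=59/103$, such that the Floquet multipliers of the orbits in Proposition~\ref{exist} tend to $1,\alpha(f),0,0,0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Fix $f$. Call a quantity \emph{negligible} if it is $O(e^{-c\sigma})$ for some $c>0$. One circuit consists of $O(N)=O(\log\sigma)$ passages through blocks, joined by pieces of bounded duration. By Lemma~\ref{block}(b), the propagator of \eqref{var} over any part of a circuit has norm at most $\sigma^C$. This factor does not affect negligibility.

Mark the midpoints of the passages at $q$, at $E_3$ (the last one), and at $E_5$, $E_4$, $r$. For a node $p$ let
\[
V_p=\operatorname{span}\{e_j:j\notin\supp p\}.
\]
Let $p,p'$ be consecutive marked nodes, and let $k$ be the species through which the orbit leaves $U_p$. Then
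\[
V_p=\R\lambda(p)\oplus\operatorname{span}\{e_j:j\notin\supp p\cup\{k\}\}.
\]
We find the action of the propagator from $p$ to $p'$ on each summand.

The function $f(x(t))$ solves \eqref{var}. By Lemma~\ref{block}(c), at the two marked times it differs negligibly from $\lambda(p)$ and $\lambda(p')$.

Now let $j\notin\supp p\cup\{k\}$. Then $x_j$ is negligible between the two marked times. Indeed, during a passage $y_j$ is affine in $t$ up to $O(1)$. It is bounded below at both ends, and it is at least $c\sigma$ at the end that lies between the marked times. For $p=q$ we have $j=5$, and (iii) covers the intervening turns. So $J(x(t))e_j$ is negligible. By variation of constants, the propagator takes $e_j$ to $e_j$ with a negligible error.

On $V_p$ the propagator therefore differs negligibly from the linear map $S_p\colon V_p\to V_{p'}$ defined by
\[
S_p\lambda(p)=\lambda(p'),\qquad S_pe_j=e_j\quad(j\notin\supp p\cup\{k\}).
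\]
Let $S\colon V_q\to V_q$ be the composition of these five maps. It depends continuously on $f$ and does not depend on $N$. The space $V_q$ has dimension two and $S$ fixes $\lambda(q)$. Let $\alpha(f)$ be the other eigenvalue of $S$.

Modulo $\lambda(p')$ we have
\[
S_pw=w-\frac{w_k}{\lambda_k(p)}\lambda(p),
\]
which is the operation \eqref{rule}. Hence $\alpha(f^0)$ is the derivative of the last entry of \eqref{table} with respect to $L$ at fixed $\sigma$. This derivative is $59/103$.

Finally, consider the monodromy matrix based at the marked time at $q$, in the splitting $V_q\oplus\R^{\{1,2,4\}}$. Its upper left block is $S$ up to a negligible error. Its two lower blocks are negligible by Lemma~\ref{block}(c). Its upper right block is $O(\sigma^C)$. Its characteristic polynomial therefore tends to $\mu^3(\mu-1)(\mu-\alpha(f))$.
\end{proof}

Choose $\mathcal U$ so small that $|\alpha|<1$ on it. For large $N$ the orbits of Proposition~\ref{exist} are then hyperbolic and attracting. Their periods tend to infinity, so infinitely many of them are distinct. This proves Theorem A.

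\section{Proof of Theorem B}

Now let $f^0=f^{M_B}$. The four vertices are nodes. For $f$ in a small neighborhood $\mathcal V$ of $f^0$, the open edges of $\Sigma$ are single orbits, oriented as follows:
\[
1\to2,\quad 2\to3,\quad 3\to1,\quad 2\to4,\quad 4\to1,\quad 3\to4 .
\]
This directed graph has no nontrivial automorphism. So an equivalence between two systems in $\mathcal V$ takes each face to the face with the same support.

Let $\Theta$ be the union of the first five closed edges. It consists of the cycles $\mathcal C=(1,2,3)$ and $\mathcal C'=(1,2,4)$, which share the edge $1\to2$. An orbit that stays close enough to $\Theta$ leaves each block at a deep exit along an edge of $\Theta$. By Lemma~\ref{step} it then enters the next block. The resulting directed path in $\Theta$ is its \emph{itinerary}.

Consider a sequence of orbit segments in $\Sigma$ near $\Theta$, with all coordinates positive. We say that it has \emph{type $(N,N')$} if the following hold.
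\begin{itemize}
\item The initial points converge to a point with support $\{1,2,3\}$.
\item Apart from a bounded number of steps at either end, the itineraries consist of $N$ turns around $\mathcal C$ followed by $N'$ turns around $\mathcal C'$, where $N\to\infty$.
\end{itemize}

\begin{lemma}\label{upper}
For each $g\in\mathcal V$ there is a neighborhood of $\Theta$ in which every sequence of type $(N,N')$ satisfies $N'\le\kappa(g)N+O(1)$.
\end{lemma}

\begin{proof}
Initially $y_1,y_2,y_3$ are bounded. At every vertex one of these three species has a positive exponent, so they remain bounded during any bounded number of steps.

By Lemma~\ref{step}(a), a turn around $\mathcal C$ between $(E_1,2)$-exits replaces $y_3$ by $a(g)y_3+O(1)$. After $N$ turns, $y_3\le Ca(g)^N$. Since $\lambda_{32}>0$, the following passage at $E_2$ lasts at most $Ca(g)^N$. It ends at an $(E_2,4)$-exit with $y_1\le Ca(g)^N$.

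A turn around $\mathcal C'$ between $(E_2,4)$-exits replaces $y_1$ by $y_1/b(g)+O(1)$. So after $N'-O(1)$ turns,
\[
y_1\le Ca(g)^Nb(g)^{-N'}+C_1,
\]
where $C_1$ depends only on the constants in Lemma~\ref{step}. In a small enough neighborhood of $\Theta$, every $(E_2,4)$-exit has $y_1\ge C_1+1$. Hence $b(g)^{N'}\le Ca(g)^N$.
\end{proof}

\begin{lemma}\label{lower}
If $\mathcal V$ is small enough, then for each $f\in\mathcal V$ every neighborhood of $\Theta$ contains a sequence of type $(N,N')$ with $N'=\kappa(f)N+O(1)$.
\end{lemma}

\begin{proof}
Fix a small $\eps$, and choose $\mathcal V$ so that the external exponents are within $\eps$ of those of $f^0$ and $a(f)\ge7$. Take $\zeta\in\Sigma$ with support $\{1,2,3\}$, very close to $E_1$. Its orbit leaves $U_{E_1}$ at an $(E_1,2)$-exit with $y_3=7\sigma_0$, where $\sigma_0\ge1/\eps$ is as large as we wish. Put $\sigma_m=a(f)^m\sigma_0$ and $\sigma=\sigma_N$. By Proposition~\ref{hirsch} there are points $x^N\in\Sigma$ tending to $\zeta$ with $y_4=L:=18\sigma$.

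For $f^0$, rule \eqref{rule} at $E_2,E_3,E_1$ takes $(0,0,7\tau,L-2\tau)$ successively to
\[
(14\tau,0,0,L-30\tau),\qquad(0,28\tau,0,L-44\tau),\qquad(0,0,56\tau,L-16\tau).
\]
For $\tau\le\sigma/7$ the last coordinate exceeds $11\sigma$ throughout. The induction that proved \eqref{spiral} therefore applies. It shows that the orbit of $x^N$ makes $N$ turns around $\mathcal C$ and reaches an $(E_1,2)$-exit of depth
\[
(0,0,7\sigma,16\sigma)+O(\eps\sigma).
\]
At $E_2$ it is now species $4$ that invades first. The orbit reaches an $(E_2,4)$-exit of depth $(8\sigma,0,3\sigma,0)+O(\eps\sigma)$.

For $f^0$, rule \eqref{rule} at $E_4,E_1,E_2$ takes $(8\tau,0,y_3,0)$ successively to
\[
(0,2\tau,y_3+2\tau,0),\qquad(0,0,y_3+6\tau,2\tau),\qquad(\tau,0,y_3+\tfrac{11}{2}\tau,0).
\]
For $f$ these vectors change by $O(\eps\tau)+O(1)$. So the orbit keeps turning around $\mathcal C'$, with $y_3\ge2\sigma$, for as long as $y_1$ is large at the $(E_2,4)$-exits. Fix a large $Y_1$ and stop at the first such exit with $y_1\le Y_1$. Each turn replaces $y_1$ by $y_1/b(f)+O(1)$. The number of turns is therefore
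\[
N'=\frac{\log\sigma}{\log b(f)}+O(1)=\kappa(f)N+O(1).
\]

During each passage, the depth of the departing species rises and that of the invading species falls, both affinely up to $O(1)$. At every instant, at least one of these two depths exceeds $c\min(\sigma_0,Y_1)$. So does the depth of the species outside the current cycle. Thus all species are very rare except the two belonging to some edge of $\Theta$. By Proposition~\ref{hirsch}, the segments lie in any prescribed neighborhood of $\Theta$ once $\sigma_0$ and $Y_1$ are large.
\end{proof}

Let $h$ be an equivalence from $f\in\mathcal V$ to $g\in\mathcal V$. Identify both carrying simplices with $\Delta$ by radial projection. Choose a neighborhood $\mathcal N$ of $\Theta$ that retracts onto $\Theta$ and is small enough for Lemma~\ref{upper} to apply to $g$. The map $h$ preserves each edge. So there is a smaller neighborhood $\mathcal N'$ such that, for $x\in\mathcal N'$, the line segment from $x$ to $h(x)$ lies in $\mathcal N$ and near a single edge.

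Take the sequence for $f$ given by Lemma~\ref{lower} in $\mathcal N'$. Each of its members is homotopic in $\mathcal N$ to its image under $h$, with the endpoints moving near a single edge. A directed path in $\Theta$ never backtracks, so it is determined by its homotopy class. The two itineraries therefore agree, apart from a bounded number of steps at the ends.

The images thus form a sequence of type $(N,N')$ for $g$. Lemmas~\ref{upper} and~\ref{lower} give
\[
\kappa(f)N\le\kappa(g)N+O(1),
\]
so $\kappa(f)\le\kappa(g)$. Exchanging $f$ and $g$ proves Theorem B.

\section{Discussion}

\begin{remark}
The conclusion that there are robustly infinitely many attracting periodic orbits holds for every $n\ge5$. Enlarge $M_A$ by putting $M_{jl}=M_{1l}-1$ for $j>5\ge l$, with all other new entries zero. For nearby systems, $f_j<f_1$ on the face of $\Sigma$ that carries the first five species. The mean of $f_1$ over each orbit of Theorem A is zero. So the new external exponents are negative, and these orbits still attract.
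\end{remark}

\begin{remark}
The orbits of Theorem A approach the boundary as $N\to\infty$. This cannot happen under hypothesis (A) of \cite{Mi}, which makes the system permanent. We do not know whether systems with finitely many attractors are dense among permanent systems, or among competitive systems with four species.
\end{remark}

\begin{remark}
The invariance of the faces is what makes the connections of Lemma~\ref{network} robust. A perturbation that does not keep the form (K) can break them. Our results therefore leave Palis's conjecture for unrestricted vector fields untouched.
\end{remark}

\end{document}
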